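\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\qed{\unskip\nobreak\quad$\Box$}

\begin{document}
\title{Ascending subgraph decompositions of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ascending subgraph decomposition of a digraph is a partition of its arcs into digraphs $H_1,\dots,H_m$ such that $H_i$ has $i$ arcs and, for $i<m$, is isomorphic to a subdigraph of $H_{i+1}$. Does every digraph with $\binom{m+1}{2}$ arcs have such a decomposition? This directed version of a conjecture of Alavi, Boals, Chartrand, Erd\H{o}s and Oellermann had been verified for special families of oriented graphs. We prove that the answer is yes for every sufficiently large $m$. In particular, all large tournaments have such a decomposition. Cycles of length two are allowed, while with parallel arcs the statement is false for every $m\ge 6$.
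\end{abstract}

\textit{keywords}: ascending subgraph decompositions, digraphs, tournaments, partitions with prescribed sums

\section{Introduction}

An \emph{ascending subgraph decomposition} (ASD) of a graph with $\binom{m+1}{2}$ edges is a partition of its edges into graphs $H_1,\dots,H_m$, the \emph{classes}, such that $H_i$ has $i$ edges and, for $i<m$, is isomorphic to a subgraph of $H_{i+1}$. Alavi, Boals, Chartrand, Erd\H{o}s and Oellermann \cite{ABCEO} conjectured in 1987 that an ASD always exists. For early results see \cite{FGS,Fu,MZZ}. Katsamaktsis, Letzter, Pokrovskiy and Sudakov \cite{KLPS} proved the conjecture for large $m$.

This paper is about the same question for digraphs, where the isomorphisms must preserve the directions. Our digraphs have no loops and no parallel arcs, but they may contain cycles of length two. The directed problem was taken up by Wagner, who solved it for orientations of balanced complete tripartite graphs \cite{W1} and for tournaments of order $6n+3$ \cite{W2}. Later work covers further special families, such as certain oriented graphs that factor into triangles \cite{AW}. As far as we know, the problem was open even for large tournaments in general. We settle it for all large digraphs.

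\begin{theorem}\label{main}
If $m$ is sufficiently large, then every digraph with $\binom{m+1}{2}$ arcs has an ASD.
\end{theorem}

\begin{corollary}
Every tournament of sufficiently large order has an ASD.
\end{corollary}

Theorem \ref{main} contains the theorem of \cite{KLPS}, as one sees by orienting a graph arbitrarily. On the other hand, an ASD of the underlying graph need not respect the directions. One difficulty is a vertex that sends out almost all arcs and receives only a few. Our proof may then have to use the class $H_1$ for an arc that fits nowhere else. With parallel arcs this is not enough.

\begin{proposition}\label{parallel}
For every $m\ge6$ there is a loopless directed multigraph with $\binom{m+1}{2}$ arcs that has no ASD.
\end{proposition}

We shall derive Theorem \ref{main} from two results about sequences of digraphs. In both, $m$ runs through an infinite set and $G_m$ has $\binom{m+1}{2}$ arcs. The \emph{degree} of a vertex is the sum of its indegree and outdegree.

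\begin{theorem}\label{thick}
Assume that there are constants $C_0,\delta>0$ such that at least $\delta m^2$ arcs of $G_m$ join vertices of degree at most $C_0m$. Then infinitely many $G_m$ have an ASD.
\end{theorem}

\begin{theorem}\label{thin}
Assume that $G_m$ has a set of $o(m)$ vertices that meets all but $o(m^2)$ arcs. Then infinitely many $G_m$ have an ASD.
\end{theorem}

Indeed, take a sequence of counterexamples to Theorem \ref{main}. By Theorem \ref{thick}, for each fixed $C$ only $o(m^2)$ arcs join vertices of degree at most $Cm$. This remains true if $C$ tends to infinity slowly enough. Then only $o(m)$ vertices have degree above $Cm$, and Theorem \ref{thin} gives a contradiction.

We obtain no explicit bound on $m$, and we leave open whether Theorem \ref{main} holds for every $m$.

\subsection{Special Gallai colorings and layers}

Our starting point is a construction of Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales \cite{GPPW}. They cut $K_{m+1}$ into stars with $1,\dots,m$ edges, partition $[m]=\{1,\dots,m\}$ into sets $T_1,\dots,T_k$, and use color $j$ on the stars with sizes in $T_j$. For these \emph{special Gallai colorings}, prescribing the sizes of the colors means prescribing the sums of the $T_j$. They achieve this by pairing numbers with a common sum. We use such partitions of $[m]$ to share out the classes of an ASD among several separate constructions.

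Number the classes from the largest one, so that the class in \emph{position} $p$ has $m+1-p$ arcs. For a finite set $T$ of positive integers, let $\Sigma T$ be its sum and let
$$T(p)=|\{t\in T:t\ge p\}|.$$
A \emph{layer of type $T$} is a sequence $X_1,X_2,\dots$ of arc-disjoint subdigraphs such that $X_p$ has $T(p)$ arcs and $X_{p+1}$ is isomorphic to a subdigraph of $X_p$. It has $\Sigma T$ arcs in all.

Suppose that a digraph is split into layers whose types partition $[m]$, and that pieces in the same position are vertex-disjoint. Then the unions of the pieces form an ASD. An \emph{out-star} has all its arcs directed from the center to the leaves, and an \emph{in-star} is the reverse. We also allow a layer of out-stars and a layer of in-stars to share their centers, provided that they do so in every position where both are nonempty.

Three ingredients of our proof have precedents in \cite{KLPS}: taking large stars from the vertices of large degree, cutting the dense part into complete bipartite graphs, and putting leftover edges into matchings. We also need two known results. The first is due to Ma, Zhou and Zhou \cite{MZZ} for $q=0$ and to Chen, Fu, Wang and Zhou \cite{CFWZ} in general. Its case of equal $d_i$ is also proved in \cite{GPPW}.

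\begin{theorem}[\cite{CFWZ,MZZ}]\label{sums}
If $d_1,\dots,d_s\ge b$ and $q\ge0$ are integers with total $\binom{b+1}{2}$, then $[b]$ can be partitioned into sets with sums $d_1,\dots,d_s,q$.
\end{theorem}

\begin{theorem}[Pippenger and Spencer \cite{PS}, see also \cite{K}]\label{ps}
Fix $h$ and let $\Delta\to\infty$. If an $h$-uniform hypergraph has maximum degree at most $\Delta$ and every pair of vertices lies in $o(\Delta)$ edges, then its edges can be partitioned into at most $(1+o(1))\Delta$ matchings.
\end{theorem}

\section{Proof of Proposition \ref{parallel} and four lemmas}

\noindent{\bf Proof of Proposition \ref{parallel}.}
Take $\binom{m+1}{2}-3$ parallel arcs $uv$ and three extra arcs $xu,uy,vz$, where $x,y,z$ are new vertices. Suppose that there is an ASD. For $5\le i<m$ the class $H_i$ contains two parallel arcs, so an embedding into $H_{i+1}$ fixes $u$ and $v$. It would map an extra arc to itself, which is impossible. Hence $H_5,\dots,H_{m-1}$ consist of parallel arcs, and so do $H_2,H_3,H_4$. Each of $H_1$ and $H_m$ has room for only one extra arc, a contradiction. \qed

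\medskip
The first two lemmas provide types with prescribed sums.

\begin{lemma}\label{pairs}
Fix $K$ and let $b$ be large. Assume that $A\subseteq[b]$ misses at most $K$ elements of $[b]$, and that $b/2\le d\le Kb$. Then $d$ is the sum of at most $4K+2$ distinct elements of $A$, each at least $b/8$.
\end{lemma}

\noindent{\bf Proof.}
Subtract distinct elements of $A\cap(b/4,b/2]$ until the remainder $d'$ lies in $[b/2,b]$. This takes at most $4K$ steps. The pairs $\{t,d'-t\}$ with $b/8\le t<b/4$ are disjoint, so one of them consists of unused elements of $A$. \qed

\begin{lemma}\label{split}
Let $Y$ be a multiset of positive integers containing every integer from $1$ to its maximum $y$, where $y>4s$. Let $d_1,\dots,d_s\ge4s$ and $q\in\{0,1\}$ have the same total as $Y$. Then $Y$ can be split into parts with sums $d_1,\dots,d_s,q$. A given copy of $y$ can be placed in a given part with the largest $d_i$.
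\end{lemma}

\noindent{\bf Proof.}
Put aside one copy of each of $1,\dots,4s$. Take the other elements in decreasing order, and give each to the part, among the first $s$, with the largest deficit. When $y'$ is considered, the unplaced elements include $1,\dots,u$, where $u=\max(y',4s)$. So the $s$ deficits add up to at least $\binom{u+1}{2}-1\ge2us$, and the largest is at least $y'+4s$. Thus all $s$ deficits stay at least $4s$. Theorem \ref{sums} distributes the elements put aside. \qed

\medskip
The next two lemmas keep the pieces of a class apart. A \emph{matching} is a set of vertex-disjoint arcs. Note that any two matchings of the same size are isomorphic.

\begin{lemma}\label{match}
Let $F$ be a set of arcs with maximum degree at most $\Delta$. Let the nonnegative integers $x_p\le\nu$ have sum $|F|$, and let $W_p$ be sets of vertices. Assume that each $W_p$ meets at most $\phi$ arcs. Assume also that, for each arc, the sum of the $x_p$ for which $W_p$ meets that arc is at most $\psi$. If
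$$\phi+\psi+6\Delta(\nu-1)<|F|,$$
then $F$ splits into matchings $M_p$ with $x_p$ arcs such that $M_p$ avoids $W_p$.
\end{lemma}

\noindent{\bf Proof.}
Choose disjoint matchings $M_p$ avoiding $W_p$, with $|M_p|\le x_p$, that cover as many arcs as possible. Suppose that $|M_i|<x_i$ and that the arc $e$ is uncovered. At most $\phi+2\Delta(\nu-1)$ arcs meet $W_i\cup V(M_i)$. At most $\psi$ arcs lie in some $M_j$ such that $W_j$ meets $e$. At most $4\Delta(\nu-1)$ arcs lie in some $M_j$ in which another arc meets $e$; there are none if $\nu=1$, and at most $2\Delta\nu$ otherwise.

So there is an arc $e'$ of none of these three kinds. Add it to $M_i$. If it was in some $M_j$, replace it there by $e$. This covers one more arc, a contradiction. \qed

\begin{lemma}\label{long}
Let $X_p$ be the union of the pieces in position $p$ of some layers whose types are disjoint subsets of $[L]$. Assume that $T$ has two elements larger than $L$. Then any out-star with $\Sigma T$ arcs splits into a layer of type $T$ whose $p$-th piece has no leaf in $X_p$. The same holds for in-stars.
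\end{lemma}

\noindent{\bf Proof.}
Choose the pieces greedily for $p=1,2,\dots$. For $p\le L$ we have $|V(X_p)|\le2(L+1-p)\le\sum_{q>p}T(q)$. Hence at least $T(p)$ of the remaining leaves lie outside $X_p$. For $p>L$ there is no restriction. \qed

\section{Proof of Theorem \ref{thick}}

Write $G=G_m$; we pass to subsequences whenever convenient. Choose positive constants $\theta,\kappa,1/C,1/t,\varepsilon$ in this order, each small enough in terms of $\delta$, $C_0$ and the earlier ones, with $t$ an integer. Put
$$D=\theta m,\qquad k=\lfloor\kappa m\rfloor,\qquad n=\lfloor(1-\delta/2)m\rfloor .$$

Call the outgoing direction \emph{rich} if $\Omega(m)$ vertices of degree at most $Cm$ have outdegree at least $D$. Otherwise we may assume that there are $o(m)$ such vertices, and we call them exceptional. Do the same for the incoming direction. Let $B$ consist of the exceptional vertices and the vertices of degree above $Cm$. Then $|B|\le2m/C$, and $G-B$ has at least $(\delta-o(1))m^2$ arcs joining vertices of degree at most $C_0m$.

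\medskip
\noindent{\bf Step 1. The types.}
The arcs between $B$ and its complement form $s\le2|B|$ stars, an out-star and an in-star at each vertex of $B$. We call them \emph{bundles}. Go through $j=n,n-1,\dots,\lceil D/2\rceil$. Add $j$ to the type of some bundle if the sum of that type still does not exceed the size of the bundle. If there is no such bundle, skip $j$.

The bundles have at most $(1/2-\delta+o(1))m^2$ arcs, so some number is skipped. Let $j$ be the smallest one. When it was skipped, every bundle had deficit less than $j$. All of $\lceil D/2\rceil,\dots,j-1$ were used afterwards, so their sum is less than $sj$. As $s$ is much smaller than $D$, this gives $j\le D$.

Drop fewer than $D$ arcs from each bundle, so that its size equals the sum of its type. The dropped arcs and the arcs inside $B$ are called \emph{stray}. There are at most $3D|B|$ stray arcs. A vertex of $B$ meets at most $3D$ of them, and any other vertex meets at most $2|B|$.

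The type $T_1=\{m-k+1,\dots,m\}$ will be used for a layer of matchings. Let $T_0$ consist of the remaining numbers of $[m]$. It contains $n+1,\dots,m-k$.

Among the arcs of $G-B$ joining vertices of degree at most $C_0m$, choose a maximal set $Q$ with maximum degree at most $D/100$. Every such arc outside $Q$ meets a vertex of degree $\lfloor D/100\rfloor$ in $Q$. Hence $|Q|=\Omega(\delta\theta m^2/C_0)$, and so $|Q|\ge2km$. Choose $Q_1\subseteq Q$ such that $Q_1$ and the stray arcs together number $\Sigma T_1-\lfloor\varepsilon m^2\rfloor$. Then $km/2\le|Q_1|\le km$. If $e_0$ is the number of arcs of $G-B$ outside $Q_1$, then
\begin{equation}\label{count}
e_0-\lfloor\varepsilon m^2\rfloor=\Sigma T_0\ge\delta m^2/2 .
\end{equation}

\medskip
\noindent{\bf Step 2. Gadgets.}
We cut these $e_0$ arcs into \emph{gadgets} of four kinds: single arcs, out-stars with $t$ arcs, in-stars with $t$ arcs, and \emph{bicliques}. A biclique is a $K_{t,t}$ with all arcs directed from one side to the other.

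A pair of vertices is \emph{saturated} once it lies in $\sqrt m$ gadgets. We never choose a star or a biclique containing a saturated pair. Every vertex outside $B$ has degree at most $Cm$, so it is in $O(\sqrt m)$ saturated pairs. In particular, a star gadget can be chosen from any $\Omega(m)$ unused arcs leaving one vertex, or entering one vertex.

The arcs of $Q\setminus Q_1$ are reserved as single arcs. For each rich direction, choose $\Omega(m)$, but at most $D/100$, vertices outside $B$ with at least $D$ arcs in that direction. Take $\lfloor D/(2t)\rfloor$ stars of that direction at each of them.

Next take a maximal family of further bicliques. If it has only $o(m^2)$ members, cancel it. In either case, for fixed $\xi>0$, the unused arcs contain no subdigraph of minimum degree at least $\xi m$. Such a subdigraph would have $\Theta(m)$ vertices and $\Omega(m^2)$ arcs, not counting cancelled ones. By the usual convexity count, these arcs would contain $\Omega(m^{2t})$ bicliques. Only $O(m^{2t-1/2})$ of them contain a saturated pair, contradicting maximality.

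So we can order the vertices so that each is joined to earlier vertices by $o(m)$ unused arcs. Give each unused arc to its earlier end. While some vertex owns at least $D$ unused arcs of one direction, form a star from $t$ of them. This happens only in rich directions. The remaining arcs become single arcs.

Each kind that occurs now has $\Theta(m^2)$ gadgets, and every pair of vertices lies in $O(\sqrt m)$ gadgets. A vertex lies in at most $Cm/t$ bicliques and stars centered at it. It is a leaf of at most $D/50+o(m)$ stars, and it lies in at most $2D+D/100+o(m)$ single arcs. Hence it lies in at most $3D$ gadgets.

\medskip
\noindent{\bf Step 3. The layer of type $T_0$.}
Let $\Delta=\delta m/300$. If kind $i$ has $N_i>0$ gadgets, create $n_i=\lceil N_i/\Delta\rceil$ new vertices and add a random one of them to each gadget of that kind. Pad the resulting sets to size $2t+1$ with private vertices. By Chernoff's bound, with high probability this hypergraph has degrees at most $(1+o(1))\Delta$ and codegrees $O(\sqrt m)$.

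Theorem \ref{ps} splits the gadgets into at most $(1+o(1))\Delta$ families of vertex-disjoint gadgets. Each family has at most $n_i$ gadgets of kind $i$. By counting, all but $o(m)$ families have $(1-o(1))n_i$ gadgets of kind $i$ for every $i$. Call these families \emph{packings}. Their number is $r=(1+o(1))\Delta$.

The positive numbers $T_0(p)$ take every value up to $|T_0|\ge\delta m/3>4r$. By Lemma \ref{split}, their positions split into $r$ groups in which the sums of the $T_0(p)$ differ by at most one. These sums are $O(m)$, and each value below $\delta m/3$ occurs only once. So each group has $O(\sqrt m)$ positions. Assign one packing to each group.

Fix a sequence of vertex-disjoint abstract gadgets, with the arcs of each in a fixed order. Choose it so that, for every $y$, the first $y$ arcs involve $yN_i/e_0+O(1)$ gadgets of kind $i$. Let $A_y$ be the digraph formed by these $y$ arcs. By (\ref{count}), the digraphs $A_{T_0(p)}$ of one group require
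$$(1-\varepsilon m^2/e_0+o(1))\,n_i$$
gadgets of kind $i$, so its packing has enough. Deal out the required gadgets uniformly at random, independently for different packings. We obtain a layer $X_p\cong A_{T_0(p)}$ of type $T_0$, and $\lfloor\varepsilon m^2\rfloor$ arcs of gadgets are left over.

A gadget of a packing goes to a given position with probability at most $(1+o(1))mr/\Sigma T_0<1/100$. It fails to be wholly used with probability at most $2\varepsilon/\delta+o(1)$. With high probability the following hold.
\begin{itemize}
\item[(a)] The leftover arcs have maximum degree at most $D/100$.
\item[(b)] For every $j\ge D/2$, each vertex lies in at most $j/50$ of $X_1,\dots,X_j$.
\item[(c)] Each $X_p$ meets at most $|Q_1|/25$ arcs of $Q_1$, and contains at most a $1/50$ fraction of the leaves of each nonempty bundle.
\end{itemize}
For (a) and (b) we apply Chernoff's bound, since a vertex lies in at most one gadget of each packing. The families that are not packings add only $o(m)$ to the degrees in (a). For (c) we apply Hoeffding's inequality for sampling without replacement \cite{Ho}. Here a gadget meets $O(m)$ of the $\Omega(m^2)$ arcs of $Q_1$, and contains $O(1)$ of the at least $D/2$ leaves of a bundle. Each failure probability is $e^{-\Omega(m)}$, and there are polynomially many events.

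\medskip
\noindent{\bf Step 4. The matchings.}
The stray arcs, $Q_1$ and the leftover arcs number exactly $\Sigma T_1$. We split them into matchings with $T_1(p)$ arcs avoiding $X_p$.

First place the stray arcs greedily in the positions $n<p\le m-k$. There are at least $\delta m/3$ such positions, each with room for $k$ arcs. A stray arc meets $X_p$ in at most $3D$ positions, and meets an earlier stray arc in at most $6D$ positions. At most $3D|B|/k\le D$ positions are full. So there is always a free position.

Let $F$ consist of $Q_1$ and the leftover arcs. Its maximum degree is at most $D/50$. Let $W_p$ consist of the vertices of $X_p$ and of the stray arcs in position $p$. Lemma \ref{match} applies with
$$\nu=k,\qquad \phi=|Q_1|/25+\varepsilon m^2+kD/25,\qquad \psi=7Dk,$$
because $|F|\ge|Q_1|\ge km/2$. This completes the matchings. So far no vertex of $B$ occurs in a position $p\le n$.

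\medskip
\noindent{\bf Step 5. The bundles.}
Take the nonempty bundles in increasing order of size. Consider one with $d$ arcs and type $T$. It has $d$ \emph{cells} $(j,p)$, where $j\in T$ and $p\le j$. We match its leaves to the cells so that a leaf sent to $(j,p)$ does not yet occur in position $p$.

All elements of the types of bundles are at least $D/2$. So each earlier bundle has at most $2d/D$ leaves in any position. By (c), a cell is forbidden for at most
$$d/50+2k+2sd/D<d/2$$
leaves. By (b), for each $j\in T$ a leaf is forbidden in at most
$$j/50+D/50+4|B|<j/2$$
of the positions $p\le j$. Thus the bipartite graph of allowed pairs has minimum degree above $d/2$, and it has a perfect matching.

Each bundle is now a layer of its type, and the two bundles at a vertex of $B$ share their center. Together the layers form an ASD. \qed

\section{Proof of Theorem \ref{thin}}

Again write $G=G_m$. Choose $\varepsilon\to0$ such that $D=\varepsilon m$ is an integer tending to infinity, and some set of at most $\varepsilon^3m$ vertices meets all but $\varepsilon^3m^2$ arcs. Add to this set all vertices of degree at least $D$, and call the result $B$. At most $4\varepsilon^2m$ vertices are added. So $|B|=o(D)$, and $o(Dm)$ arcs miss $B$.

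Let $V^+\subseteq B$ be the set of vertices of outdegree at least $D$. After reversing all arcs if necessary, at least $(1/4-o(1))m^2$ arcs have their tail in $V^+$. List $V^+$ as $v_1,v_2,\dots$ by decreasing outdegree. Passing to a subsequence, we may assume that the limits
$$\alpha=\lim\sum_{v\in V^+}\frac{d^+(v)}{m^2},\qquad \alpha_i=\lim\frac{d^+(v_i)}{m^2},\qquad \beta_i=\lim\frac{d^-(v_i)}{m^2}$$
exist, where a missing $v_i$ has degree zero. Call $v_i$ \emph{mixed} if $\alpha_i\beta_i>0$. Let $\mu$ be $\alpha$ minus the sum of the $\alpha_i$ of the mixed vertices. Let $\mu_1$ be the largest $\alpha_i$ of a non-mixed vertex, or $0$ if there is none. Then $\mu\ge\mu_1$, and we have two cases.

\medskip
\noindent{\bf Case A:} $\mu=\mu_1$. If $\mu>0$, let $v_i$ be the non-mixed vertex with $\alpha_i=\mu$. If $\mu=0$, let $i=1$. We call $c=v_i$ the \emph{root} and put $\gamma=\alpha_i/4>0$.

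\medskip
\noindent{\bf Case B:} $\mu>\mu_1$. There is no root, and we put $\gamma=(\mu-\mu_1)/4$.

\medskip
The two cases are treated together. Put
$$n=\lfloor(1-\gamma)m\rfloor,\qquad \lambda=\lfloor\gamma m/10\rfloor,\qquad \gamma_1=\gamma^2/10 .$$
Fix a finite set $U$ of mixed vertices other than the root, such that the $\alpha_i$ of the remaining non-root mixed vertices sum to less than $\gamma_1/2$. We shall use the following consequences.
\begin{itemize}
\item In Case A, at most $\gamma_1m^2$ arcs have their tail in $V^+\setminus(U\cup\{c\})$.
\item In Case B, at least $3\gamma m^2$ arcs have their tail in $V^+\setminus(U\cup\{v\})$, for every vertex $v$. Moreover, the $O(1)$ vertices of $V^+\setminus U$ with outdegree at least $\gamma_1m^2$ have indegree $o(m^2)$.
\end{itemize}

\medskip
\noindent{\bf Step 1. Sorting the arcs.}
The \emph{main arcs} are the arcs with tail in $V^+\setminus U$, the arcs from $U$ to $B$, and $D$ further arcs leaving each vertex of $U$. There are at least $(4\gamma-o(1))m^2$ of them, and every vertex of $V^+$ is the tail of at least $D$. They will form a layer of out-stars.

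Each vertex of $U$ has two \emph{bundles}: its remaining outgoing arcs, and the arcs entering it from outside $V^+$. Both have $\Omega(m^2)$ arcs. In Case A, the arcs entering $c$ from outside $V^+$ form the \emph{root bundle}. Let $g$ be its size, with $g=0$ in Case B. No bundle has a leaf in $V^+$.

The remaining arcs form a digraph $R$. Their tails are outside $V^+$, and they miss $U$ and the root. Let $Z\subseteq B$ be the set of vertices of indegree at least $2D$ in $R$, and put
$$E=\sum_{z\in Z}(d_R^-(z)-D),\qquad f=e(R)-E .$$
Then $|Z|D\le f=o(Dm)$. Call $R$ \emph{small} if $Z=\emptyset$ and $f\le\lambda$.

We now \emph{set aside} at most one arc, to be used as the class with one arc.

If $Z\ne\emptyset$, let $u$ be a vertex of largest indegree in $R$. Set aside $uc$ if it belongs to the root bundle.

Suppose that $R$ is small, $1\le g\le2\gamma m$ and $f\ge1$. Join a leaf of the root bundle to an arc of $R$ if it is not an end of that arc. This bipartite graph has a matching of size $\min(g,f)-1$, unless $g=f=2$. Indeed, otherwise K\"onig's theorem gives a set of at least two leaves and a set of at least two arcs, of total size at least $\max(g,f)+2$, such that each of these arcs contains each of these leaves. Both sets then have size two, so $g=f=2$.

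Take such a matching, or an arbitrary pair if $g=f=2$. Set aside the arc corresponding to the unmatched element on the smaller side (on either side if $g=f$). Updating $g$ and $f$, we now have $g\ne f$.

\medskip
\noindent{\bf Step 2. The types.}
If $0<g\le2\gamma m$, the root bundle gets type $\{g\}$. If $2\gamma m<g<4m$, its type is given by Lemma \ref{pairs} with $b=\lfloor\gamma m\rfloor$. It then has $O(1)$ elements, at least two, all larger than $\lambda$.

The bundles with at least $4m$ arcs are called \emph{long}. In turn, each long bundle takes the largest unused numbers of $[n]$ as long as its deficit stays at least $\gamma m$. It takes at least two of them. Its type is completed by $O(1)$ unused numbers from Lemma \ref{pairs}, again with $b=\lfloor\gamma m\rfloor$.

We have used an interval $(n',n]$ and $O(1)$ numbers not exceeding $2\gamma m$. Counting the main arcs gives $\Sigma[n']\ge e(R)+(3\gamma-o(1))m^2$. Hence
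\begin{equation}\label{room}
n'\ge\sqrt{2e(R)}+2\gamma m\qquad\text{and}\qquad n'\ge6\gamma m .
\end{equation}

If $R$ is small, it gets type $\{f\}$ (empty if $f=0$), and we put $a=0$. Otherwise its type has the form $S\cup T\cup\{\tau\}$, defined as follows.

If $f\le\lambda$, put $f'=f$ and $T=\emptyset$. If $f>\lambda$, let $f'\in[\lambda/4,\lambda/2]$ be unused, and choose a set $T$ of unused numbers other than $f'$ with sum $f-f'$. To do so, take the largest numbers of $[n']$ while the deficit stays at least $\lambda/2$, and finish by Lemma \ref{pairs} with $b=\lambda$. Thus $T$ consists of the $x$ largest numbers of $[n']$, where $x=o(D)$, and $O(1)$ numbers not exceeding $\lambda$.

If $Z=\emptyset$, put $\tau=f'$, $S=\emptyset$ and $a=0$. If $Z\ne\emptyset$, then $f'\ge D$. Choose an unused $\tau=\sqrt{2E}+f'+O(1)$. Let $b$ be the least positive integer for which the unused numbers of $[b]$ sum to at least $E+f'-\tau+b$. Then $b=\sqrt{2E}+O(1)$. By Lemma \ref{pairs}, we can delete $O(1)$ of these numbers to get a set $S$ with sum $E+f'-\tau$. Put $a=\max S+1$.

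In both situations $\Sigma S+\Sigma T+\tau=e(R)$ and $\tau-a=f'+O(1)$. By (\ref{room}), both $\tau$ and $a+\lambda$ are smaller than $n'-x$ (take $x=0$ if $T=\emptyset$).

The piece of $R$ in position $p\le a$ will be the disjoint union of an in-star with $y_p=S(p)+1$ arcs and a matching with $x_p=T(p)$ arcs. In position $p>a$ it will be a matching with $x_p$ arcs, where $x_p=T(p)+1$ for $p\le\tau$ and $x_p=T(p)$ for $p>\tau$. These shapes form a layer of the required type.

Finally, let $T_0$ consist of all numbers of $[m]$ that are still unused. It contains $n+1,\dots,m$. Its sum is the number of main arcs, plus one if an arc was set aside.

\medskip
\noindent{\bf Step 3. The centers.}
Suppose that $Z\ne\emptyset$. The numbers $y_1,\dots,y_a$ take every value from $1$ to $y_1$, with only $O(1)$ repetitions. Their sum is $E+O(1)$, and $y_1>4|Z|$ because $E\ge|Z|D$. By Lemma \ref{split} we can choose centers $z_p\in Z$ for $p\le a$ such that
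$$\sum_{p:\,z_p=z}y_p=d_R^-(z)-D+O(1)\qquad(z\in Z).$$
We make the $O(1)$ correction so that $u$ keeps the largest sum, and take $z_1=u$.

Next we choose the centers $w_p$ of the main stars in positions $p\le n$. We say that position $p$ \emph{commits} $T_0(p)$ main arcs of $w_p$. Each chosen center must keep at least $4m$ uncommitted main arcs. Note that at least $\binom{m-n+1}{2}-1\ge\gamma^2m^2/3$ main arcs are never committed, and only $O(m)$ main arcs leave $U$. So in Case A we can take $w_p=c$ for all $p\le n$.

\medskip
\noindent{\bf Claim.} \emph{In Case B we can choose $w_p\in V^+\setminus U$ for $p\le n$, with $w_p\ne z_p$ for $p\le a$. In each position $a<p\le a+\lambda$ we may in addition exclude one vertex, which may depend on the choices in the earlier positions of this interval.}

\medskip
Call $p$ critical if $a<p\le a+\lambda$, or if $z_p$ has outdegree at least $\gamma_1m^2$. Such a vertex $z_p$ has indegree $o(m^2)$, so it is the center of only $o(m)$ in-stars. Hence there are at most $2\lambda$ critical positions. We treat them first, in increasing order.

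A candidate is a vertex of $V^+\setminus U$ with at least $5m$ uncommitted main arcs. The other vertices of $V^+\setminus U$ have only $o(m^2)$ uncommitted arcs in total. The critical positions commit at most $2\lambda m\le\gamma m^2/5$ arcs, so there are at least two candidates in each of them. In any other position $z_p$, if defined, has fewer than $\gamma_1m^2$ main arcs, so there is a candidate different from it. This proves the claim.

\medskip
\noindent{\bf Step 4. The layer on $R$.}
We build this layer together with the root bundle, unless that bundle is long. The piece of $R$ in position $p$ must avoid $w_p$. This is automatic in Case A. In Case B it concerns only the heads of its arcs, since the tails are outside $V^+$.

\smallskip
\noindent\emph{$R$ is small.} Put one arc of $R$ in each of the first $f$ positions. In Case B, apply the Claim, excluding the head of that arc. In Case A with $g\le2\gamma m$, put one arc of the root bundle in each of the first $g$ positions, starting with the pairs matched in Step 1. In the exceptional case of Step 1 the two arcs in position $1$ may touch. This does no harm, as no other position contains arcs of both kinds. If $2\gamma m<g<4m$, add the root bundle by Lemma \ref{long}.

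\smallskip
\noindent\emph{$R$ is not small.} We first define forbidden sets $W_p$ of bounded size. They are empty unless specified below.

In Case A with $g<4m$, distribute the leaves of the root bundle among the positions according to its type, and let $W_p$ be the set of leaves in position $p$. We require $z_p\notin W_p$. This is possible by Hall's theorem: each position forbids at most one leaf, and position $1$ forbids none because $z_1=u$.

In Case B with $f>\lambda$, apply the Claim so that consecutive positions in $(a,a+\lambda]$ have different centers, and put $W_p=\{w_p\}$.

Let $\nu=\max x_p$, so that $\nu=x+O(1)=o(D)$, and let $D'=\lceil\sqrt{\nu D}\rceil$. Let $F_0$ consist of the arcs of $R$ not entering $Z$, together with $D-D'$ arcs entering each vertex of $Z$. Then $F_0$ has maximum degree at most $3D$, and $|F_0|=f-o(f)$.

Choose the matchings in positions $p\le a$ greedily from $F_0$, avoiding $W_p$ and $z_p$. If $f\le\lambda$, they are empty. If $f>\lambda$, then
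\begin{equation}\label{lower}
x_p\ge x+1\qquad\text{for }a<p\le a+\lambda/5 .
\end{equation}
Moreover $\sum_px_p=f+O(1)$ and $f=O(\nu m)$. So $\Omega(\nu m)$ arcs of $F_0$ are unused at every moment, while only $O(\nu D)=o(\nu m)$ arcs are forbidden. Thus the greedy choice succeeds.

Next choose the in-stars greedily from the arcs outside $F_0$, with leaves avoiding $W_p$ and the matching in the same position. Each center has $D'-O(1)$ more such arcs than it needs, and only $2\nu+O(1)=o(D')$ vertices are forbidden. So this succeeds too.

The set $F$ of remaining arcs of $R$ has maximum degree at most $3D$ and size $\sum_{p>a}x_p$. We split it into the matchings in positions $p>a$.

Suppose that $f>\lambda$. By (\ref{lower}), $|F|=\Theta(\nu m)$, and we can take $\phi=O(D)$ in Lemma \ref{match}. In Case A the sets $W_p$ are disjoint, so we can take $\psi=2\nu$. In Case B an arc meets $W_p$ only if its head is $w_p$. This never happens in two consecutive positions in (\ref{lower}), so we can take $\psi=|F|-\Omega(\nu m)$. In both cases Lemma \ref{match} applies.

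Suppose that $f\le\lambda$. Then $\nu=1$ and $Z\ne\emptyset$. In Case A, $F$ contains $D-O(1)$ arcs entering $u$. Since $u\notin W_p$, only $O(1)$ of them meet $W_p$. So Lemma \ref{match} applies with $\phi=|F|-3$ and $\psi=2$. In Case B, place the arcs of $F$ arbitrarily, one in each position $a<p\le\tau$. Then apply the Claim, excluding their heads. If $\tau>a+\lambda$, then only $O(1)$ positions lie in between, and we treat these as critical too.

\medskip
\noindent{\bf Step 5. The long bundles and the main arcs.}
Add the long bundles in the reverse of the order in which they chose their types. Each type has two elements larger than all elements of the types already placed, so Lemma \ref{long} applies. The center of a long bundle occurs in no earlier piece, except as the center of its other bundle. None of its leaves is a $w_p$.

For $p\le n$, choose an out-star of $T_0(p)$ main arcs at $w_p$ whose leaves do not yet occur in position $p$. At most $2m$ vertices are forbidden, and $w_p$ keeps at least $4m$ main arcs, so this can be done greedily. In Case A this star shares its center with the piece of the root bundle, whenever that piece is nonempty.

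It remains to fill the positions $p>n$, which have sizes $m-n,\dots,1$ and contain nothing so far. Every vertex of $V^+$ is still the tail of at least $D\ge4|V^+|$ unused main arcs. Apply Lemma \ref{split} to $Y=[m-n]$ and these numbers, with $q=1$ if an arc was set aside and $q=0$ otherwise. This cuts the unused main arcs into out-stars of the required sizes. An arc set aside becomes the class with one arc, which is an out-star as well.

The out-stars form a layer of type $T_0$. All arcs have been used and the types partition $[m]$, so we have an ASD. \qed

\end{document}
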